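\documentclass[leqno,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the temperedness criterion for tensor products of parabolic induction for $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benoist, Inoue and Kobayashi determined the pairs of parabolic subgroups of $GL_n(\R)$ for which all tensor products of unitarily induced representations are tempered. We give a short proof of their theorem by multiplying two spherical functions. It does not use the Benoist--Kobayashi criterion for homogeneous spaces.
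\end{abstract}

Key words and phrases: tempered representation, tensor product, parabolic induction, spherical function, majorization

\section{Statement of main results}
\label{sec:intro}

Let $G=GL_n(F)$, where $F=\R$ or $\mathbb{C}$. A unitary representation of $G$ is {\it tempered} if it is weakly contained in $L^2(G)$. We write $\Ind$ for unitary induction and consider the following question.

\begin{problem}
\label{q:main}
For which parabolic subgroups $P$ and $Q$ of $G$ is $\Ind_P^G(\sigma)\otimes\Ind_Q^G(\tau)$ tempered, whatever the unitary representations $\sigma$ and $\tau$?
\end{problem}

Benoist and Kobayashi \cite[Sect.\ 5.3]{BK2} treated some pairs with few blocks. The complete answer is due to Benoist, Inoue and Kobayashi \cite{BIK}. Earlier, Venkatesh \cite{V} had studied the effect of tensor products on the unitary dual of $GL_n$ over a local field, in terms of partitions of $n$. In his rule, which we quote from memory and do not use, parts $n_i$ and $m_j$ produce a part $n_i+m_j-n$. This points to the same threshold as in the theorem below.

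Let $d(P)$ be the size of the largest block of a Levi subgroup of $P$.

\begin{theorem}[{\cite[Thm.\ 1.2]{BIK}}]
\label{thm:tensor}
For parabolic subgroups $P$ and $Q$ of $G=GL_n(F)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Ind_P^G(\sigma)\otimes\Ind_Q^G(\tau)$ is tempered whenever $\sigma$ and $\tau$ are unitary representations of $P$ and $Q$.
\item[(ii)] $\Ind_P^G(\mathbf{1})\otimes\Ind_Q^G(\mathbf{1})$ is tempered.
\item[(iii)] $d(P)+d(Q)\leq n+1$.
\end{itemize}
\end{theorem}

The proof in \cite{BIK} rewrites the representation in (ii) as $L^2(G/H)$ for a subgroup $H$ which is in general not reductive. It applies the temperedness criterion of \cite{BK2}, reduces that criterion to $2^n$ inequalities, and reduces these to $n$ inequalities. More general criteria have since been found by Benoist and Liang \cite{BL} and by Liang \cite{L}.

We use neither $H$ nor any of these criteria. Each factor of the tensor product is controlled by one spherical function, whose rate of decay is read off from the block sizes. The two rates add, and a short induction compares their sum with $\rho$. Besides basic structure theory and the formal properties of induction, we quote only the theorem of Cowling, Haagerup and Howe, on which \cite{BK2} also rests, and two textbook properties of spherical functions.

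The analytic ingredients are classical. Lemma \ref{lem:coef} combines Herz's majoration \cite{Hz} with a standard estimate; see \cite[Ch.\ VII, \S8]{Kn}, and \cite{NPP} for a sharp form. Spherical functions serve as majorants of matrix coefficients in \cite{C,BL}, and the decay for $p$-adic $GL_n$ is expressed through partitions in \cite{DGM}. Our contribution is the observation that these tools reduce Problem \ref{q:main} to the elementary Lemma \ref{lem:part}, together with the proof of that lemma.

In \cite{BIK}, Theorem \ref{thm:tensor} is deduced from the next result. We do not need it, but we show in an appendix that it too can be proved without quoting the criterion of \cite{BK2}. Here $E_{ij}$ are the matrix units.

\begin{theorem}[{\cite[Thm.\ 1.3]{BIK}}]
\label{thm:GH}
Let $H$ be a closed subgroup of $G=GL_n(\R)$ having finitely many components. Suppose that its Lie algebra $\mathfrak{h}$ is normalized by a split Cartan subalgebra, which we take to be the diagonal one. The following are equivalent.
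\begin{itemize}
\item[(i)] Every representation unitarily induced from $H$ to $G$ is tempered.
\item[(ii)] $L^2(G/H)$ is tempered.
\item[(iii)] $\dim\,[E_{ii},\mathfrak{h}]\leq n-1$ for $1\leq i\leq n$.
\end{itemize}
\end{theorem}

Section \ref{sec:pre} states the results that we quote. Section \ref{sec:pf} proves Theorem \ref{thm:tensor}, apart from Lemma \ref{lem:part}, which is proved in Section \ref{sec:comb}. Section \ref{sec:app} is the appendix on Theorem \ref{thm:GH}.

\section{Preliminaries}
\label{sec:pre}

Both theorems are trivial for $n=1$, so let $n\geq2$. Put $G'=SL_n(F)$. Let $K$ be $O(n)$ or $U(n)$, with Haar measure of mass one, and let $N$ be the group of upper triangular unipotent matrices. We identify $\R^n$ with the real diagonal matrices. A vector $X\in\R^n$ is {\it decreasing} if $X_1\geq\cdots\geq X_n$, and $\mathfrak{a}_+$ is the cone of decreasing vectors of sum zero. We set
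\[
h(m):=(m-1,m-3,\ldots,1-m)\in\R^m,\qquad c:=\tfrac12\dim_\R F,\qquad \rho:=c\,h(n).
\]
The letter $C$ denotes positive constants.

\subsection{Majorization}

Write $x\preceq y$ if $x_1+\cdots+x_j\leq y_1+\cdots+y_j$ for all $j$, with equality for $j=n$. Summation by parts gives
\begin{equation}
\label{eq:abel}
\langle\mu,x\rangle\leq\langle\mu,y\rangle\qquad\text{if $x\preceq y$ and $\mu$ is decreasing.}
\end{equation}
Define the Iwasawa projection $\eta\colon G\to\R^n$ by $g\in Ke^{\eta(g)}N$. Then
\begin{equation}
\label{eq:kostant}
\eta(e^Xk)\preceq X\qquad\text{if $X$ is decreasing and $k\in K$.}
\end{equation}
Indeed, $e^{\eta_1(g)+\cdots+\eta_j(g)}=\|ge_1\wedge\cdots\wedge ge_j\|$ for the standard basis $(e_i)$ of $F^n$, and $e^X$ has norm $e^{X_1+\cdots+X_j}$ on $\bigwedge^jF^n$. This is the easy part of Kostant's convexity theorem.

\subsection{Spherical functions}

For $\lambda\in\R^n$ of sum zero, put
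\[
\varphi_\lambda(g):=\int_Ke^{\langle\lambda-\rho,\,\eta(gk)\rangle}\,dk,\qquad\Xi:=\varphi_0.
\]
These functions are $K$-bi-invariant and restrict to the usual spherical functions of $G'$.

\begin{fact}[Harish-Chandra; see {\cite[Ch.\ VII, \S8]{Kn}}]
\label{fact:HC}
\leavevmode
\begin{itemize}
\item[(1)] Permuting the coordinates of $\lambda$ does not change $\varphi_\lambda$ on $G'$.
\item[(2)] For some $M\geq0$ one has $\Xi(e^X)\leq C(1+|X|)^Me^{-\langle\rho,X\rangle}$ on $\mathfrak{a}_+$.
\end{itemize}
\end{fact}

\subsection{Tempered representations}

\begin{fact}[{\cite[Thms.\ 1 and 2]{CHH}}]
\label{fact:CHH}
Let $\pi$ be a unitary representation of $G$.
\begin{itemize}
\item[(1)] If the coefficients $(\pi(g)u,v)$, for $u,v$ in a dense subspace, belong to $L^{2+\varepsilon}(G')$ for every $\varepsilon>0$, then $\pi$ is tempered.
\item[(2)] If $\pi$ is tempered and $v$ is $K$-fixed, then $|(\pi(g)v,v)|\leq\|v\|^2\,\Xi(g)$ on $G'$.
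\end{itemize}
\end{fact}

The reference gives this for $G'$, which suffices because $\pi$ is tempered exactly when $\pi|_{G'}$ is. Indeed, restriction and induction preserve temperedness, and since $G/G'$ is abelian, $\pi$ is weakly contained in $\pi\otimes L^2(G/G')\simeq\Ind_{G'}^G(\pi|_{G'})$.

In the Cartan decomposition, the Haar measure of $G'$ has density at most $Ce^{2\langle\rho,X\rangle}$ on $\mathfrak{a}_+$. Hence a continuous $K$-bi-invariant function $\psi$ lies in $L^{2+\varepsilon}(G')$ for all $\varepsilon>0$ as soon as, for some $M'$,
\begin{equation}
\label{eq:L2}
|\psi(e^X)|\leq C(1+|X|)^{M'}e^{-\langle\rho,X\rangle}\qquad\text{on }\mathfrak{a}_+.
\end{equation}

\section{Proof of Theorem \ref{thm:tensor}}
\label{sec:pf}

For a partition $\alpha=(\alpha_1\geq\alpha_2\geq\cdots)$ of $n$, let $h(\alpha)\in\mathfrak{a}_+$ be the list of all entries of $h(\alpha_1),h(\alpha_2),\ldots$, sorted in decreasing order. For example, $h(3,2)=(2,1,0,-1,-2)$. If $\alpha$ lists the block sizes of $P$, we put
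\[
\lambda_P:=c\,h(\alpha),\qquad\varphi_P:=\varphi_{\lambda_P}.
\]
The first entry of $\lambda_P$ is $c\,(d(P)-1)$.

\subsection{Two lemmas}

\begin{lemma}
\label{lem:coef}
Let $P$ be a parabolic subgroup and $\sigma$ a unitary representation of $P$.
\begin{itemize}
\item[(1)] On a dense subspace of $\Ind_P^G(\sigma)$, each matrix coefficient is bounded on $G'$ by a multiple of $\varphi_P$. For $\sigma=\mathbf{1}$, there is a $K$-fixed unit vector whose diagonal coefficient equals $\varphi_P$ on $G'$.
\item[(2)] For $X\in\mathfrak{a}_+$,
\[
e^{\langle\lambda_P-\rho,X\rangle}\leq\varphi_P(e^X)\leq C(1+|X|)^Me^{\langle\lambda_P-\rho,X\rangle}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) After conjugation, $P$ is block upper triangular, with blocks of sizes $n_1,\ldots,n_r$ and block diagonal Levi subgroup $L$. Put
\[
\rho_L:=c\,(h(n_1),\ldots,h(n_r)).
\]
The modulus character of $P$ satisfies $\delta_P(e^Xy)=e^{2\langle\rho-\rho_L,X\rangle}$ for $y\in N$. The representation $\pi=\Ind_P^G(\sigma)$ acts by left translation on the completion of the space of continuous functions $f$ on $G$ such that
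\[
f(gp)=\delta_P(p)^{-1/2}\sigma(p)^{-1}f(g)\qquad(p\in P),
\]
for the inner product $\int_K(f(k),f'(k))\,dk$. Such a function satisfies
\[
\|f(g)\|\leq e^{\langle\rho_L-\rho,\,\eta(g)\rangle}\max_K\|f\|.
\]
Therefore
\[
|(\pi(g)f,f')|=\Bigl|\int_K(f(k),f'(gk))\,dk\Bigr|\leq\max_K\|f\|\cdot\max_K\|f'\|\cdot\varphi_{\rho_L}(g).
\]
If $\sigma=\mathbf{1}$ and $f=f'=1$ on $K$, the coefficient is exactly $\varphi_{\rho_L}(g)$. Since $\lambda_P$ is a permutation of $\rho_L$, Fact \ref{fact:HC} (1) gives $\varphi_{\rho_L}=\varphi_P$ on $G'$.

(2) The vector $\lambda_P$ is decreasing. So is $\rho-\lambda_P$: the string $h(\alpha_1)$ runs from the largest entry of $h(\alpha)$ to the smallest in steps of $2$, so consecutive entries of $h(\alpha)$ differ by at most $2$. Apply \eqref{eq:abel} and \eqref{eq:kostant}, first with $\mu=\rho-\lambda_P$ and then with $\mu=\lambda_P$. We obtain
\[
e^{\langle\lambda_P-\rho,X\rangle}\leq e^{\langle\lambda_P-\rho,\,\eta(e^Xk)\rangle}\leq e^{\langle\lambda_P,X\rangle}e^{-\langle\rho,\,\eta(e^Xk)\rangle}.
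\]
Integrate over $k\in K$ and use Fact \ref{fact:HC} (2).
\end{proof}

The second lemma is proved in Section \ref{sec:comb}.

\begin{lemma}
\label{lem:part}
If $\alpha$ and $\beta$ are partitions of $n$ with $\alpha_1+\beta_1\leq n+1$, then $h(\alpha)+h(\beta)\preceq h(n)$.
\end{lemma}

\subsection{Proof of the equivalences}

The implication (i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). The tensor product of the two $K$-fixed vectors has coefficient $\varphi_P\varphi_Q$, so $\varphi_P\varphi_Q\leq\Xi$ on $G'$ by Fact \ref{fact:CHH} (2). Lemma \ref{lem:coef} (2) and Fact \ref{fact:HC} (2) then give
\[
e^{\langle\lambda_P+\lambda_Q-\rho,X\rangle}\leq C(1+|X|)^M\qquad\text{on }\mathfrak{a}_+.
\]
Take $X=t\,(1-\frac1n,-\frac1n,\ldots,-\frac1n)$ and let $t\to+\infty$. It follows that the first entry of $\lambda_P+\lambda_Q-\rho$ is at most $0$. This says that $(d(P)-1)+(d(Q)-1)\leq n-1$.

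(iii) $\Rightarrow$ (i). Lemma \ref{lem:part} gives $\lambda_P+\lambda_Q\preceq\rho$. By Lemma \ref{lem:coef} (2) and \eqref{eq:abel}, for $X\in\mathfrak{a}_+$,
\[
(\varphi_P\varphi_Q)(e^X)\leq C(1+|X|)^{2M}e^{\langle\lambda_P+\lambda_Q-2\rho,X\rangle}\leq C(1+|X|)^{2M}e^{-\langle\rho,X\rangle}.
\]
Thus $\varphi_P\varphi_Q$ satisfies \eqref{eq:L2}. By Lemma \ref{lem:coef} (1), the coefficients of $\Ind_P^G(\sigma)\otimes\Ind_Q^G(\tau)$ on a dense subspace are bounded on $G'$ by multiples of $\varphi_P\varphi_Q$. Fact \ref{fact:CHH} (1) shows that this representation is tempered. \qed

\section{Proof of Lemma \ref{lem:part}}
\label{sec:comb}

All the vectors have sum zero, and the hypothesis is the required inequality for the first partial sum. This settles $n\leq2$. Let $n\geq3$ and argue by induction.

Deleting the first and last entries of $h(\alpha)$ leaves $h(\alpha')$ for a partition $\alpha'$ of $n-2$. It is obtained by replacing $\alpha_1$ with $\alpha_1-2$, or by removing two parts if $\alpha_1=1$. Its largest part is
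\[
\alpha'_1=\max(\alpha_1-2,\alpha_2)\leq\alpha_1,
\]
where $\alpha_2=0$ if $\alpha$ has only one part. Define $\beta'$ in the same way.

{\bf Case 1:} $\alpha'_1+\beta'_1\leq n-1$. By induction, $h(\alpha')+h(\beta')\preceq h(n-2)$. Now restore the deleted entries. The first entries are $\alpha_1+\beta_1-2$ on the left and $n-1$ on the right, so all the inequalities between partial sums persist.

{\bf Case 2:} $\alpha'_1+\beta'_1\geq n$. If $\alpha'_1$ were $\alpha_1-2$, this sum would be at most $\alpha_1+\beta_1-2<n$. Hence $\alpha'_1=\alpha_2$, and likewise $\beta'_1=\beta_2$. A second part is at most $n/2$, so $\alpha=\beta=(n/2,n/2)$. In this case
\[
h(n)-h(\alpha)-h(\beta)=(1,-1,1,-1,\ldots,1,-1),
\]
whose partial sums are nonnegative. \qed

\medskip
The proof of Theorem \ref{thm:tensor} is now complete.

\section{Appendix --- subgroups normalized by a split torus}
\label{sec:app}

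We prove Theorem \ref{thm:GH}, so $F=\R$ from now on. The volume estimates below follow the strategy of \cite{BK1,BK2}, which becomes explicit in this setting.

\subsection{An inequality on graphs}

The integer inequality in the next proof is a case of \cite[Lem.\ 4.3]{BIK}. We prove it without induction.

\begin{lemma}
\label{lem:graph}
Let $\{1,\ldots,n\}=I_1\sqcup\cdots\sqcup I_r$ and $n_k=\#I_k$. Let $\sim$ be the adjacency relation of a simple graph on $\{1,\ldots,r\}$, and suppose that $n_k-1\leq\sum_{\ell\sim k}n_\ell$ for all $k$. Then for every $X\in\R^n$,
\[
\sum_k\ \sum_{\substack{i,j\in I_k\\ i<j}}|X_i-X_j|\ \leq\ \sum_{\substack{k<\ell\\ k\sim\ell}}\ \sum_{i\in I_k,\,j\in I_\ell}|X_i-X_j|.
\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix. For $t\in\R$, put $a_k=\#\{i\in I_k\mid X_i>t\}$ and $b_k=n_k-a_k$. The two sides are the integrals over $t$ of $\langle a,b\rangle$ and $\langle Aa,b\rangle$. So it is enough to compare these two integers.

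Write $a=w+u$, where $w_k=\min(a_k,(Aa)_k)$. We claim that $w_k\leq(Aw)_k$ for all $k$. If $w_\ell=a_\ell$ for every $\ell\sim k$, then $(Aw)_k=(Aa)_k\geq w_k$. Otherwise some $\ell\sim k$ has $w_\ell=(Aa)_\ell\geq a_k\geq w_k$, and the claim holds again.

If $u_k>0$, then $a_k\geq(Aa)_k+1$, and the hypothesis gives $b_k\leq(Ab)_k$. Hence
\[
\langle a,b\rangle=\langle w,b\rangle+\langle u,b\rangle\leq\langle Aw,b\rangle+\langle u,Ab\rangle=\langle Aa,b\rangle.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:GH}}

The algebra $\mathfrak{h}$ is spanned by diagonal matrices and by some of the $E_{ij}$ with $i\neq j$. Write $i\to j$ if $i=j$ or $E_{ij}\in\mathfrak{h}$. Taking brackets shows that this relation is transitive. Moreover,
\[
D_i:=\dim\,[E_{ii},\mathfrak{h}]=\#\{j\neq i\mid i\to j\}+\#\{j\neq i\mid j\to i\}.
\]
The implication (i) $\Rightarrow$ (ii) is trivial.

\medskip
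(ii) $\Rightarrow$ (iii). Suppose that $D_i\geq n$. Then $i\to j\to i$ for some $j\neq i$. Hence $D_j=D_i$, and $X:=E_{ii}-E_{jj}$ lies in $\mathfrak{h}$. The absolute values of the eigenvalues of $\operatorname{ad}X$ add up to $4(n-1)$ on $\mathfrak{gl}_n(\R)$ and to $2D_i$ on $\mathfrak{h}$. On an $\operatorname{ad}X$-stable complement of $\mathfrak{h}$, they therefore add up to at most $2(n-2)$.

Take coordinates on this complement along eigenvectors, and use the chart $Y\mapsto e^YH$ near the base point of $G/H$. In this chart $e^{tX}$ acts by a diagonal linear map. Let $f$ be the indicator function of a small cube centred at $0$, viewed as a half-density, and let $\pi$ be the representation on $L^2(G/H)$. An eigenvalue $s$ contributes the factor $e^{-ts/2}\min(1,e^{ts})=e^{-t|s|/2}$ to the coefficient computed in the chart. So
\[
(\pi(e^{tX})f,f)\geq\|f\|^2e^{-t(n-2)}\qquad(t\geq0).
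\]
On the other hand, $f$ is bounded and compactly supported, so $0\leq f\leq\tilde f$ for some $K$-fixed $\tilde f\in L^2(G/H)$. Facts \ref{fact:CHH} (2) and \ref{fact:HC} (2) give
\[
(\pi(e^{tX})f,f)\leq\|\tilde f\|^2\,\Xi(e^{tX})\leq C(1+t)^Me^{-t(n-1)}.
\]
This is a contradiction for large $t$.

\medskip
(iii) $\Rightarrow$ (i). Let $I_1,\ldots,I_r$ be the equivalence classes of the preorder $\to$. Renumber the indices so that these classes are consecutive intervals, with every arrow between distinct classes going from an earlier class to a later one. Write $k\sim\ell$ if $I_k$ and $I_\ell$ are incomparable. For $i\in I_k$ one has $D_i=n+n_k-2-\sum_{\ell\sim k}n_\ell$, so (iii) is the hypothesis of Lemma \ref{lem:graph}.

Let $P=LN_P$ be the block upper triangular group with these blocks, where $N_P$ is its unipotent radical, and put $K_L=K\cap L$. Let $S$ be the group of units of the associative algebra spanned by the $E_{ij}$ with $i\to j$. Then $L\subset S\subset P$, and $S$ contains the identity component $H_0$ of $H$. Since $H/H_0$ is finite, a representation induced from $H$ embeds in one induced from $H_0$, which by stages is induced from $S$. So it suffices to prove that $\pi=\Ind_S^G(\sigma)$ is tempered for every unitary $\sigma$. Write $\pi=\Ind_P^G(\tau)$ with $\tau=\Ind_S^P(\sigma)$.

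{\bf Step 1: coordinates on $P/S$.} Let $V$ be the span of the $E_{ij}$ with $i<j$ incomparable. For $y\in N_P$ and $v\in V$, the equation
\[
y(1+v)=(1+v')z,\qquad v'\in V,\quad z\in S\cap N_P,
\]
is solved uniquely, entry by entry, by induction on $j-i$. The difference $v'_{ij}-v_{ij}$ is a polynomial in $y$ and in the entries of $v$ closer to the diagonal. Thus $v\mapsto(1+v)S$ identifies $V$ with $P/S$. The group $L$ acts on $V$ by conjugation, and $N_P$ acts by these triangular maps, which preserve volume. An element $p=ly\in LN_P$ therefore has constant Jacobian $J(l)$. We realize $\tau$ on vector-valued $L^2$ functions on $V$, so that $\|(\tau(p)\xi)(v)\|=J(l)^{-1/2}\|\xi(p^{-1}v)\|$.

{\bf Step 2: coefficients of $\tau$.} Put
\[
\Xi_L(l):=\int_{K_L}e^{-\langle\rho_L,\,\eta(lm)\rangle}\,dm.
\]
Let $\xi,\xi'$ be bounded by $1$ and supported in a Euclidean ball $\Omega\subset V$ centred at $0$. We claim that
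\begin{equation}
\label{eq:levi}
|(\tau(p)\xi,\xi')|\leq J(l)^{1/2}\vol\{v\in\Omega\mid pv\in\Omega\}\leq C\,\Xi_L(l),
\end{equation}
where $C$ depends only on $\Omega$. The first inequality is a change of variables. For the second, both sides are $K_L$-bi-invariant in $p$, so we may assume that $l=e^X$ with $X$ decreasing in each block. Once the entries of $v$ closer to the diagonal are fixed, the conditions $v\in\Omega$ and $pv\in\Omega$ confine $v_{ij}$ to an interval of length at most $C\min(1,e^{X_j-X_i})$. By Fubini's theorem and Lemma \ref{lem:graph}, the middle term of \eqref{eq:levi} is at most
\[
C\prod_{E_{ij}\in V}e^{-|X_i-X_j|/2}\leq Ce^{-\langle\rho_L,X\rangle}.
\]
Finally, $e^{-\langle\rho_L,X\rangle}\leq\Xi_L(e^X)$ by \eqref{eq:abel} and \eqref{eq:kostant} applied in each block. This proves \eqref{eq:levi}.

{\bf Step 3: coefficients of $\pi$.} Let $f,f'$ be continuous vectors of $\pi$ with compact support modulo $S$. Such vectors form a dense subspace. Viewed in $\Ind_P^G(\tau)$, their values at points of $K$ are uniformly bounded functions on $V$, supported in a common ball. For $g\in G$ and $k\in K$, write $gk=k'ly$ with $k'\in K$ and $ly\in LN_P$. For $m\in K_L$ we have $\eta(gkm)=\eta(lm)$ and $\delta_P(l)^{1/2}=e^{\langle\rho-\rho_L,\,\eta(lm)\rangle}$. Hence \eqref{eq:levi} gives
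\begin{align*}
|(\pi(g)f,f')|&\leq\int_K\delta_P(l)^{-1/2}\,|(\tau(ly)f(k),f'(k'))|\,dk\\
&\leq C\int_K\int_{K_L}e^{-\langle\rho,\,\eta(gkm)\rangle}\,dm\,dk=C\,\Xi(g).
\end{align*}
Since $\Xi$ satisfies \eqref{eq:L2}, the representation $\pi$ is tempered by Fact \ref{fact:CHH} (1). \qed

\end{document}
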